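# The Price of Robustness in Functional Change-Point Detection: Hodges–Lehmann Bounds in Hilbert Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For independent real-valued data, the Wilcoxon test asymptotically needs at most 125/108 times as many observations as the CUSUM test. We determine what remains of this guarantee for tests based on Hilbert-space-valued $U$-statistics. The worst-case Pitman efficiency of the spatial sign test in dimension $d$ has the exact order $d^{-1/5}$, so it is zero for functional data. The reason is a trade-off that is absent on the real line. Among all distribution-dependent radial kernels that tolerate a fraction $\varepsilon$ of gross errors, the best worst-case efficiency in infinite dimension is exactly $(1-\varepsilon)^2$ in the limit of small levels, and of this order at every fixed level. An explicit data-driven test approaches the bound. Estimation behaves differently: the spatial Hodges–Lehmann estimator has efficiency above $0.71$ in every Hilbert space.

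## 1. Introduction

Curves and other high-resolution measurements are commonly modelled as random elements of a separable Hilbert space $H$. Suppose that we want to know whether the location of $Y_1,\dots,Y_n$ changes at an unknown time. The functional CUSUM test answers this without dimension reduction (Sharipov et al., 2016), but a few outliers can destroy its power. Wegner and Wendler (2024) therefore studied the statistics
$$T_n=\max_{1\le k<n}\frac{\|U_{n,k}\|}{n^{3/2}},\qquad U_{n,k}=\sum_{i=1}^k\sum_{j=k+1}^n h(Y_i-Y_j).$$
The kernel $h(z)=z$ gives the CUSUM test, and the spatial sign $\operatorname{sgn}(z)=z/\|z\|$ gives a Wilcoxon-type test. They obtained the null limit under weak dependence and a bootstrap for critical values. In their simulations, the Wilcoxon-type test was the more powerful one even for Gaussian data.

On the real line, the case for the Wilcoxon test rests on a theorem of Hodges and Lehmann (1956). Its efficiency relative to the test based on means is $12\sigma^2(\int f^2)^2$, and this is at least $108/125=0.864$ for every density $f$ with variance $\sigma^2$. The same formula governs the change-point problem; see Dehling et al. (2017) for the Gaussian case. So robustness is almost free, whatever the distribution. This paper asks whether that is still true for functional data.

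In $\mathbb R^d$, Bickel (1965) showed that componentwise ranks have no such guarantee. Möttönen et al. (1997) computed efficiencies of spatial ranks in spherical models. Hallin and Paindaveine (2002) and Deb et al. (2021) obtained lower bounds for other rank tests under structural assumptions such as ellipticity. These are comparisons with Hotelling's test, which is unavailable in infinite dimension.

The work closest to ours is by Chakraborty and Chaudhuri (2015, 2017). They derived the local power of the two-sample spatial sign test for functional data and evaluated it numerically. They also proved that in high dimension this test is at least as powerful as the one based on means if the coordinates are mixing, possibly after a random scaling. Wang et al. (2015) have a related one-sample result. To our knowledge, no worst-case efficiency over all distributions is known for these tests.

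We prove three results.

1. The worst-case efficiency of the spatial sign test in $\mathbb R^d$ has the exact order $d^{-1/5}$ (Theorem 1). The favourable behaviour seen in structured models therefore does not extend to all distributions.
2. In infinite dimension, tolerating a fraction $\varepsilon$ of gross errors limits the worst-case efficiency of any radial kernel to $(1-\varepsilon)^2$, and this limit is sharp (Theorem 2).
3. For estimating the size of the change, a dimension-free Hodges–Lehmann theorem does hold (Theorem 3).

The proofs use two classical tools: positive definiteness of radial functions (Schoenberg, 1938), and the representation of a norm by random projections, familiar from energy statistics (Baringhaus and Franz, 2004). Curvature bounds for the spatial median under small ball assumptions are due to Minsker and Strawn (2024). For differences of independent copies, we will need no such assumption.

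## 2. Main Results

Let $\dim H\ge2$. Let $X,\tilde X$ be independent with law $P$, and put $D=X-\tilde X$. We call $P$ *regular* if $E\|X\|^2<\infty$ and $m=E\|D\|^{-1}<\infty$. The second condition holds, for example, if some two-dimensional projection has a bounded density. We write $\Sigma$ for the covariance operator of $P$, $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\|\cdot\|_\infty$ for the operator norm. Throughout, $p\in\{2,\infty\}$ and $u$ is a unit vector.

**Definition 1 (Radial kernel).** A radial kernel is a map $h(z)=w(\|z\|)z$, $h(0)=0$, where $w:(0,\infty)\to(0,\infty)$ is continuously differentiable and $rw(r)+r^2|w'(r)|$ is bounded.

Apart from these conditions on $w$, this is the general form of a kernel that is translation invariant and orthogonally equivariant. For $z\neq 0$, the derivative of $h$ is
$$J(z)=w(\|z\|)I+\|z\|w'(\|z\|)\operatorname{sgn}(z)\otimes\operatorname{sgn}(z).$$
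The mean value theorem for $\|v\|\le\|z\|/2$, and boundedness otherwise, give
$$\|h(z+v)-h(z)\|\le C\|v\|/\|z\|.\tag{1}$$
We set
$$A=E[J(D)],\qquad R(x)=E[h(x-\tilde X)],\qquad B=\operatorname{Cov}R(X).$$
For regular $P$ we have $B\ne0$, because $E\langle R(X),X\rangle=\frac12E\langle h(D),D\rangle>0$.

We consider the local alternatives
$$Y_i=X_i+n^{-1/2}\mu\,\mathbf 1_{\{i>k^\star\}},\qquad k^\star=\lfloor n\tau\rfloor,\quad\tau\in(0,1),$$
and put $\varphi(t)=(t\wedge\tau)(1-t\vee\tau)$. Let $\mathbb B_\Lambda$ be an $H$-valued Brownian bridge with $\operatorname{Cov}\mathbb B_\Lambda(t)=t(1-t)\Lambda$.

The bootstrap versions $U^\star_{n,k}$ and $T_n^\star$ are obtained by multiplying each summand by $\xi_i+\xi_j$. The standard normal multipliers $\xi_i$ are independent of the data, are as in Theorem 3 of Wegner and Wendler (2024), and satisfy $\sum_{i,j}|\operatorname{Cov}(\xi_i,\xi_j)|=o(n^2)$.

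**Proposition 1.** *Let $h$ be a radial kernel. Let $(X_i)$ be stationary and absolutely regular with coefficients $\beta_k=O(k^{-b})$ for some $b>3$, and let $m<\infty$. Put $B_L=\sum_{k\in\mathbb Z}\operatorname{Cov}(R(X_0),R(X_k))$. Then*
$$T_n\xrightarrow{\mathcal D}\sup_t\|\mathbb B_{B_L}(t)+\varphi(t)A\mu\|,$$
*and $T_n^\star$ differs by $o_P(1)$ from its value under the hypothesis.*

So asymptotic and bootstrap critical values give the same local power. We define efficiency for independent data, where $B_L=B$, and return to time series in Section 3. For the CUSUM test, Donsker's theorem gives the same limit with $(I,\Sigma)$ in place of $(A,B)$.

Fix a level $\alpha$ and a power $\psi$ with $0<\alpha<\psi<1$. Let
$$M_\Lambda(v)=\sup_t\|\mathbb B_\Lambda(t)+\varphi(t)v\|^2,$$
let $q_\Lambda$ be the $(1-\alpha)$-quantile of $M_\Lambda(0)$, and put
$$s(\Lambda,v)=\inf\{s\ge0:\ \mathbb P(M_\Lambda(sv)>q_\Lambda)\ge\psi\}.$$
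By Anderson's inequality, the probability is nondecreasing in $s$. Thus $T_n$ needs about $s(B,Au)^2/\delta^2$ observations to detect a small shift $\delta u$.

**Definition 2 (Efficiency).** For regular $P$, the Pitman efficiency of $T_n$ relative to the CUSUM test is
$$e(P,u)=\frac{s(\Sigma,u)^2}{s(B,Au)^2}.$$
We also put $e_p(P,u)=\|Au\|^2\,\|\Sigma\|_p/\|B\|_p$.

**Proposition 2.** *There are constants $0<c_1<c_2<\infty$, depending only on $\alpha,\psi,\tau$, such that $c_1e_2\le e\le c_2e_2$. Moreover, $e\to e_\infty$ as $\alpha\to0$.*

The limit $\alpha\to0$ is the usual way to compare tests with non-normal limits (Wieand, 1976). Our first theorem gives the worst case for the Wilcoxon-type test.

**Theorem 1.** *Let $h=\operatorname{sgn}$.*

*(a) For every Hilbert space, every regular $P$ and every $u$,*
$$e_p(P,u)\ge\frac1{600}\Big(\frac{\|\Sigma\|_p}{\operatorname{tr}\Sigma}\Big)^{2/5}.$$

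*(b) For $H=\mathbb R^d$, $d\ge2$, with infima over all regular laws and all directions,*
$$\inf_{P,u}e(P,u)\asymp d^{-1/5},\qquad\inf_{P,u}e_\infty(P,u)\asymp d^{-2/5}.$$
*The implied constants do not depend on $d$. The upper bounds are attained, in all directions at once, by mixtures of two centred Gaussian laws. If $\dim H=\infty$, both infima are $0$.*

Can another kernel do better? We allow it to depend on the distribution in an arbitrary way, and we measure its robustness by
$$\Gamma(h,P)=\frac{\sup_z\|h(z)\|}{\inf_u\|Au\|}.$$
Replacing $N$ observations moves $U_{n,k}$ by at most a constant times the drift caused by a small shift of size $\Gamma N/n$. If $rw(r)$ is nondecreasing, $\Gamma$ equals $\sup_x\|A^{-1}R(x)\|$, the gross error sensitivity of the associated shift estimator (Hampel, 1974).

**Definition 3 (Tolerance).** A *rule* assigns a radial kernel $h_P$ to each regular law $P$. It *tolerates* $\varepsilon\in(0,1)$ if, for each regular $P_0$, the sensitivity $\Gamma(h_P,P)$ is bounded over all regular laws of the form $P=(1-\varepsilon)P_0+\varepsilon Q$.

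The spatial sign tolerates every $\varepsilon<1$, by (4) below. On the real line, the sign combines this with the bound $0.864$. In function spaces, no radial kernel can do so. To state the result, consider for $T\ge1$ the weights
$$w_0(r)=\frac1{1+r},\qquad w_T(r)=\frac1T\log\frac{e^T+r}{1+r}.$$
For $w=w_0$ or $w=w_T$ and $\gamma\in(0,1)$, the *$(w,\gamma)$-rule* is
$$h_P(z)=w(\|z\|/c)\,z,\qquad\text{where } c=c(P) \text{ is the unique solution of } E[w(\|D\|/c)]=\gamma.\tag{2}$$

**Theorem 2.** *Let $\varepsilon\in(0,1)$.*

*(a) If $\dim H=\infty$, every rule that tolerates $\varepsilon$ satisfies $\inf_{P,u}e_p(P,u)\le(1-\varepsilon)^2$.*

*(b) Let $\gamma<(1-\varepsilon)^2$ and $T>2/\gamma$. In every Hilbert space, the $(w_T,\gamma)$-rule tolerates $\varepsilon$ and has $e_p(P,u)\ge\gamma-2/T$ for all regular $P$ and all $u$. The $(w_0,\gamma)$-rule tolerates $\varepsilon$ and has $e_p(P,u)\ge\gamma^3$.*

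*(c) For these rules, Proposition 1 remains true if $c$ is replaced by the solution $\hat c$ of $\binom n2^{-1}\sum_{i<j}w(\|Y_i-Y_j\|/\hat c)=\gamma$ (with $\hat c=1$ if there is none).*

*Consequently, if $\dim H=\infty$,*
$$\sup_{\text{rules tolerating }\varepsilon}\ \inf_{P,u}\ e_p(P,u)=(1-\varepsilon)^2 .$$
*For the Pitman efficiency $e$, the same quantity lies between $c_1(1-\varepsilon)^2$ and $c_2(1-\varepsilon)^2$.*

In terms of $e_\infty$, the classical guarantee $0.864$ is thus out of reach once $\varepsilon$ exceeds about $7\%$. For $\varepsilon=1/2$, the best guarantee is $1/4$. Wegner and Wendler (2024) mention the kernel $z/(c+\|z\|)$ as a compromise between the two tests. Part (b) shows that it has a dimension-free guarantee when $c$ is chosen by (2).

Finally, let the $X_i$ be independent, let $k^\star$ be known, and let $Y_i=X_i+\mu\mathbf 1_{\{i>k^\star\}}$. The spatial Hodges–Lehmann estimator $\hat\mu$ is any minimizer of $\theta\mapsto\sum_{i\le k^\star<j}\|Y_j-Y_i-\theta\|$; compare Chaudhuri (1992). Its competitor, the difference of means, has asymptotic covariance $\Sigma/(\tau(1-\tau))$.

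**Theorem 3.** *Let $h=\operatorname{sgn}$, let $P$ be regular and put $V=A^{-1}BA^{-1}$. Then $\sqrt n(\hat\mu-\mu)\xrightarrow{\mathcal D}N\big(0,V/(\tau(1-\tau))\big)$ and*
$$\frac{\operatorname{tr}\Sigma}{\operatorname{tr}V}\ge\frac{108}{125}\cdot\frac{16}{13+\sqrt{41}}>0.71 .$$

We do not claim that $0.71$ is optimal, and we have not optimized the constant in Theorem 1(a).

## 3. Examples

### Least favourable laws

Let $\Pi$ be the projection onto a plane in $\mathbb R^d$. The upper bounds in Theorem 1 come from
$$P=\eta\,N(0,\eta^4\Pi)+(1-\eta)\,N(0,I/d).\tag{3}$$
One may think of curves that are nearly flat on a fraction $\eta$ of the days and rough on the others. The rough noise is large, but it is spread over many directions, and the CUSUM test is hardly affected by it. The spatial sign inflates the small differences between calm days to unit length. This creates noise that is concentrated in two directions.

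### Gaussian and elliptical laws

For scale mixtures of Gaussian laws the picture is reversed, in line with the simulations mentioned above.

**Proposition 3.** *Let $h=\operatorname{sgn}$, and let $P$ be the law of $\vartheta G$, where $G$ is centred Gaussian and $\vartheta>0$ is independent of $G$. If $P$ is regular, then $e_p(P,u)\ge2\|Au\|^2\operatorname{tr}\Sigma$. In particular, $e_p(P,u)>1$ for all $u$ in a subspace of finite codimension.*

### Time series

In the setting of Proposition 1, let $P$ be regular. Suppose that the partial sums of $(X_i)$ satisfy the functional central limit theorem with long-run covariance $\Sigma_L$, and that $\Sigma_L,B_L\neq0$. Definition 2 and Proposition 2 then apply with $(\Sigma_L,B_L)$ in place of $(\Sigma,B)$.

Let $\rho_k$ be the maximal correlation between $X_0$ and $X_k$, and assume $\kappa=1+2\sum_{k\ge1}\rho_k<\infty$. Then $B_L\le\kappa B$. Hence the lower bounds for $e_p$ in Theorems 1(a) and 2(b) remain valid after multiplication by $\|\Sigma_L\|_p/(\kappa\|\Sigma\|_p)$.

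## 4. Auxiliary Results

### 4.1. Local Alternatives

**Lemma 1.** *Under the assumptions of Proposition 1, in probability,*
$$\sup_t\Big\|\frac{U_{n,\lfloor nt\rfloor}(Y)-U_{n,\lfloor nt\rfloor}(X)}{n^{3/2}}+\varphi(t)A\mu\Big\|\to0,\qquad\max_k\frac{\|U^\star_{n,k}(Y)-U^\star_{n,k}(X)\|}{n^{3/2}}\to0 .$$

*Proof.* Put $f_n(x,y)=\sqrt n\,\big(h(x-y-\mu/\sqrt n)-h(x-y)\big)$. The first normalized difference at $k$ equals
$$n^{-2}\sum_{i\le k\wedge k^\star}\ \sum_{j>k\vee k^\star}f_n(X_i,X_j),$$
and the second has the additional factors $\xi_i+\xi_j$. We have $\sup\|f_n\|=O(\sqrt n)$. By (1) and dominated convergence, $f_n$ converges in $L^1(P\otimes P)$ to $f(x,y)=-J(x-y)\mu$, whose integral is $-A\mu$.

Given $\delta>0$, choose a finite sum $\tilde f$ of terms $v\mathbf 1_E(x)\mathbf 1_F(y)$ with $\|f-\tilde f\|_{L^1}\le\delta$. The law of $(X_i,X_j)$ is within $\beta_{j-i}$ of $P\otimes P$ in total variation. At most $l$ pairs $i\le k^\star<j$ have $j-i=l$. Therefore
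$$n^{-2}\sum_{i\le k^\star<j}E\|(f_n-\tilde f)(X_i,X_j)\|\le\delta+o(1)+O(n^{-3/2})\sum_l l\beta_l .$$
With multipliers, the same bound holds up to a factor $2$.

It remains to treat $\tilde f$, for which the double sums factorize. By the ergodic theorem, $n^{-1}\sum_{i\le nt}\mathbf 1_E(X_i)\to tP(E)$ uniformly in $t$, which proves the first claim. For fixed $t$, the sum $n^{-1}\sum_{i\le nt}\mathbf 1_E(X_i)\xi_i$ has second moment $o(1)$. Its oscillation on an interval of length $\delta$ is at most $(\delta+1/n)^{1/2}(n^{-1}\sum\xi_i^2)^{1/2}$. So it tends to $0$ uniformly in probability, which proves the second claim. ∎

### 4.2. Power in the Gaussian Limit

**Lemma 2.** *Let $\Lambda\ne0$ be a covariance operator.*

*(a) $M_\Lambda(v)$ has no atoms, for any $v\in H$.*

*(b) For $v\ne0$, we have $C_1\|\Lambda\|_2\le s(\Lambda,v)^2\|v\|^2\le C_2\|\Lambda\|_2$, with positive constants depending only on $\alpha,\psi,\tau$.*

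*(c) For $v\neq0$, as $\alpha\to0$, $\ s(\Lambda,v)^2\|v\|^2\sim\|\Lambda\|_\infty\log(1/\alpha)/(2\tau^2(1-\tau)^2)$.*

*Proof.* We drop the index $\Lambda$ and assume $\|\Lambda\|_2=1$. Write $\mathbb B=\sum_j\sqrt{\lambda_j}\,b_je_j$ with independent standard bridges $b_j$, eigenvectors $e_j$ and eigenvalues $1\ge\lambda_1\ge\lambda_2\ge\dots$. Then $\theta=\operatorname{tr}\Lambda\ge1/\lambda_1$. Further,
$$b_1(t)=(t\wedge(1-t))\,\zeta+b^\circ(t),$$
where $\zeta=2b_1(1/2)$ is standard normal and independent of $b^\circ$.

(a) Condition on everything except $\zeta$. Then $M(v)$ is a maximum over $t$ of functions of $\zeta$ that are strictly convex for $t\in(0,1)$, and the maximum is always attained at such a $t$. So $M(v)$ is strictly convex in $\zeta$ and takes each value at most twice.

(b) Write $\|\mathbb B(t)\|^2=\theta/4-\theta(t-\frac12)^2+Z(t)$. For $t\le1/2$, we can represent $Z(t)=(1-t)^2N(t/(1-t))$. Here $N(y)=\sum_j\lambda_j(W_j(y)^2-y)$, with independent Brownian motions $W_j$, is a martingale with $EN(y)^2=2y^2$. Doob's inequality and time reversal give
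$$E\sup_tZ(t)^2\le16,\qquad E\sup_{|t-1/2|\le\delta}\big(Z(t)-Z(\tfrac12)\big)^2\le C\delta .$$
Also $E\sup_t\langle\mathbb B(t),v\rangle^2\le C\|v\|^2$. It follows that $q\le\theta/4+4/\sqrt\alpha$, whereas
$$M(v)\ge\theta/4+Z(\tfrac12)+2\varphi(\tfrac12)\langle\mathbb B(\tfrac12),v\rangle+\varphi(\tfrac12)^2\|v\|^2 .$$
Chebyshev's inequality now yields the upper bound.

For the lower bound, we use $M(v)\le M(0)+\|v\|^2+2\sup_t|\langle\mathbb B(t),v\rangle|$. Since $\alpha<\psi$, it suffices to show that $\mathbb P(|M(0)-x|\le\eta)\to0$ along every sequence of triples $(\Lambda,x,\eta)$ with $\eta\to0$. Passing to subsequences leaves two cases.

*Case 1: $\lambda_1\to0$.* Then $\theta\to\infty$, and the two bounds on $Z$ give $M(0)-\theta/4-Z(\frac12)\to0$ in probability. By Lindeberg's theorem, $Z(\frac12)$ converges in law to $N(0,1/8)$. The claim follows.

*Case 2: $\lambda_1\ge\lambda>0$.* Let $M^\delta$ be the maximum of $\|\mathbb B\|^2$ over $[\delta,1-\delta]$. By Doob's inequality, the maximum over the complement has expectation at most $16\theta\delta$. By Jensen's inequality,
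$$E\big(\|\mathbb B(\tfrac12)\|^2/\theta\big)^{-1/4}\le E(\zeta^2/4)^{-1/4}<\infty .$$
Hence $\mathbb P(M(0)\ne M^\delta)\to0$ as $\delta\to0$, uniformly in $\Lambda$. Conditionally, $M^\delta-\lambda\delta^2\zeta^2$ is convex in $\zeta$. So on either side of the minimizer of $M^\delta$, the set $\{\zeta:|M^\delta-x|\le\eta\}$ has length at most $(2\eta/(\lambda\delta^2))^{1/2}$. Let first $\eta\to0$ and then $\delta\to0$.

(c) For a Gaussian element of a Banach space with weak variance $\sigma^2$, the logarithm of the probability that its norm exceeds $x$ is asymptotic to $-x^2/(2\sigma^2)$ (Ledoux and Talagrand, 1991, Chapter 3). Here $\sigma^2=\|\Lambda\|_\infty/4$, so $q\sim\frac12\|\Lambda\|_\infty\log(1/\alpha)$. Since $|\sqrt{M(v)}-\tau(1-\tau)\|v\||\le\sqrt{M(0)}$, we get $\tau(1-\tau)s(\Lambda,v)\|v\|=\sqrt q+O(1)$. ∎

### 4.3. Drift of the Spatial Sign

Let $P$ be regular and $h=\operatorname{sgn}$, and put $a=\inf_u\langle Au,u\rangle$. Let $(e_j)$ be an eigenbasis of $\Sigma$ with eigenvalues $\lambda_j$. Let $g(x)=\sum_j\zeta_j\langle x,e_j\rangle$ with independent standard normal $\zeta_j$. We write $E_g$ for the expectation over the $\zeta_j$. For almost every $g$, the variable $g(X)$ is defined and has variance $\sigma_g^2=\sum_j\lambda_j\zeta_j^2$.

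**Lemma 3.** *For every $c>0$,*
$$a\ge E\big[c^2(c^2+\|D\|^2)^{-3/2}\big].\tag{4}$$
*In particular,*
$$\mathbb P(\|D\|\le c)\le3ac,\qquad a^2\operatorname{tr}\Sigma\ge2/27.\tag{5}$$
*Moreover, for almost every $g$ the variable $g(X)$ has a density $f_g$, and with $I_g=\int f_g^2$,*
$$\langle Av,v\rangle=\sqrt{2\pi}\,E_g[g(v)^2I_g]\qquad\text{for all } v\in H.\tag{6}$$

*Proof.* Let $\chi_g$ be the characteristic function of $g(X)$. Computing the Gaussian expectation first, we find
$$\Phi(t):=E_g\big[g(u)^2|\chi_g(t)|^2\big]=E\big[(1-t^2\langle D,u\rangle^2)\,e^{-t^2\|D\|^2/2}\big].$$
Therefore, for $c\ge0$,
$$\sqrt{2/\pi}\int_0^\infty\Phi(t)e^{-c^2t^2/2}\,dt=E\Big[\frac1{(c^2+\|D\|^2)^{1/2}}-\frac{\langle D,u\rangle^2}{(c^2+\|D\|^2)^{3/2}}\Big].$$
For $c=0$ the right side is $\langle Au,u\rangle$, and Plancherel's theorem gives (6). Since $\Phi\ge0$, the left side decreases in $c$. Together with $\langle D,u\rangle^2\le\|D\|^2$, this proves (4).

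Restricting the expectation in (4) to $\{\|D\|\le c\}$ gives the first part of (5). The second follows from Jensen's inequality with $c^2=4\operatorname{tr}\Sigma$ and $E\|D\|^2=2\operatorname{tr}\Sigma$. ∎

### 4.4. Covariance of the Linear Part

**Lemma 4.** *Let $k\ge0$ be bounded, measurable and symmetric on $H^2$. Put $R_k(x)=E[k(x,\tilde X)(x-\tilde X)]$ and $\bar k=\sup_xE\,k(x,\tilde X)$. Then $\operatorname{Cov}R_k(X)\le4\bar k^2\Sigma$. If $k$ is positive definite, then $\operatorname{Cov}R_k(X)\le\bar k^2\Sigma$.*

*Proof.* The operator $Lf(x)=E[k(x,\tilde X)(f(x)-f(\tilde X))]$ is self-adjoint on $L^2(P)$, with
$$\langle Lf,f\rangle=\tfrac12E\big[k(X,\tilde X)(f(X)-f(\tilde X))^2\big]=E\big[k(X,\tilde X)f(X)^2\big]-E\big[k(X,\tilde X)f(X)f(\tilde X)\big].$$
The first form shows $0\le L\le2\bar k$. The second shows $L\le\bar k$ if $k$ is positive definite. Now take $f(x)=\langle x-EX,v\rangle$, for which $Lf=\langle R_k,v\rangle$. ∎

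The next bound is the source of the exponents in Theorem 1.

**Lemma 5.** *For $h=\operatorname{sgn}$ and regular $P$, we have $\|B\|_p\le208\,(a^2\|\Sigma\|_p)^{3/5}$.*

*Proof.* Two points in a ball of radius $y$ are at distance at most $2y$. So by (5),
$$\mathbb P(\|x-\tilde X\|\le y)\le\mathbb P(\|D\|\le2y)^{1/2}\le\sqrt{6ay}\qquad\text{for all }x\in H.$$
Fix $s>0$ and let $k(x,x')=1/\max(\|x-x'\|,s)$. Then
$$E\,k(x,\tilde X)=\int_s^\infty\mathbb P(\|x-\tilde X\|\le y)\,y^{-2}\,dy\le2\sqrt{6a/s},$$
and Lemma 4 gives $\operatorname{Cov}R_k(X)\le96(a/s)\Sigma$.

Next, $\|R(x)-R_k(x)\|\le\mathbb P(\|x-\tilde X\|\le s)$. This bound has supremum at most $\sqrt{6as}$ and mean at most $3as$. Hence $E\|(R-R_k)(X)\|^2\le8(as)^{3/2}$.

We have $B\le2\operatorname{Cov}R_k(X)+2\operatorname{Cov}(R-R_k)(X)$, and $\|\cdot\|_p$ is bounded by the trace. Thus
$$\|B\|_p\le192\,\frac{a^2\|\Sigma\|_p}{as}+16(as)^{3/2}.$$
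Choose $s$ such that $as=(a^2\|\Sigma\|_p)^{2/5}$. ∎

### 4.5. A Gaussian Inequality

**Lemma 6.** *For standard normal $\zeta$ and $\lambda\in[0,1]$,*
$$\varrho(\lambda):=\frac{E(\lambda\zeta^2+1-\lambda)^{1/2}}{E[\zeta^2(\lambda\zeta^2+1-\lambda)^{-1/2}]}\le\frac{13+\sqrt{41}}{16}.$$

*Proof.* The function $\varrho$ is continuous with $\varrho(0)=\varrho(1)=1$. So it suffices to bound an interior maximum with $\varrho>1$. Put $b=(1-\lambda)/\lambda$ and
$$F(b)=E(\zeta^2+b)^{1/2},\qquad G(b)=E[\zeta^2(\zeta^2+b)^{-1/2}],\qquad y=F/G=(1+b)\varrho .$$
Direct differentiation gives $F=G+2bF'$, and Gaussian integration by parts gives $G=2F'+2G'$. Therefore
$$y'=\frac{y^2-1}{2b}-\frac y2 .$$
At a critical point of $\varrho$ we have $y'=\varrho$. With $x=1+b$, this reads
$$(\varrho^2-\varrho)x^2-\varrho x+2\varrho-1=0.$$
The discriminant must be nonnegative. This means $8\varrho^2-13\varrho+4\le0$, which proves the claim. ∎

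## 5. Proof of Main Results

*Proof of Proposition 1.* We use the following results of Wegner and Wendler (2024, Lemma 1, Propositions 1 and 2, Theorem 3). Let the kernel be bounded and antisymmetric. Assume $\sum_kk^2\beta_k^{\delta/(4+\delta)}<\infty$ for some $\delta>0$, and the variation condition
$$E\sup_{\|v\|\le\eta}\|h(D+v)-h(D)\|^2=O(\eta).$$
Then $n^{-3/2}U_{n,\lfloor nt\rfloor}(X)$ converges weakly to $\mathbb B_{B_L}$, and the bootstrap statistic converges to an independent copy of $\sup_t\|\mathbb B_{B_L}(t)\|$.

The mixing condition holds for large $\delta$ because $b>3$. The variation condition follows from (1), the boundedness of $h$ and $m<\infty$. Lemma 1 and the symmetry of the bridge complete the proof. ∎

*Proof of Proposition 2.* Apply Lemma 2(b) and (c) to $(\Sigma,u)$ and to $(B,Au)$. If $Au=0$, all three efficiencies vanish. ∎

*Proof of Theorem 1.* (a) We have $\|Au\|\ge a$. So Lemma 5 and (5) give
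$$e_p\ge\frac{(a^2\|\Sigma\|_p)^{2/5}}{208}\ge\frac{(2/27)^{2/5}}{208}\Big(\frac{\|\Sigma\|_p}{\operatorname{tr}\Sigma}\Big)^{2/5}\ge\frac1{600}\Big(\frac{\|\Sigma\|_p}{\operatorname{tr}\Sigma}\Big)^{2/5}.$$

(b) In $\mathbb R^d$ we have $\|\Sigma\|_p/\operatorname{tr}\Sigma\ge d^{1/p-1}$. So the lower bounds follow from (a) and Proposition 2.

For the upper bounds, take $P$ as in (3) with $\eta^5=d^{1/p-1}$. Then $\|\Sigma\|_p\le3\eta^5$. We bound $A$ from above and $B$ from below.

Pairs from the first component contribute $\eta^2\cdot\sqrt\pi/(2\eta^2)$ to $m$. For all other pairs, $D$ is centred Gaussian with a diagonal covariance that is at least $I/d$. These pairs contribute at most $E(\chi_d^2/d)^{-1/2}\le E(\chi^2_2/2)^{-1/2}=\sqrt\pi$. So $P$ is regular and $\|A\|_\infty\le m\le3$.

Write $R=\eta R_1+(1-\eta)R_2$ according to the two components. For $x$ in the plane, $R_1(x)$ and $R_2(x)$ are multiples of $x$ by symmetry. The multiples are nonnegative, because $R_i$ is a monotone map with $R_i(0)=0$. Hence $\|R(x)\|\ge\eta\|R_1(x)\|$ there, and
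$$2\|B\|_p\ge E\|\Pi R(X)\|^2\ge\eta^3b_0 .$$
Here $b_0>0$ is the mean of $\|R_1\|^2$ under the first component. It is an absolute constant, since the spatial sign is scale invariant.

For every $u$, it follows that
$$e_p(P,u)\le\frac{54}{b_0}\,\eta^2=\frac{54}{b_0}\,d^{-\frac25(1-1/p)}.$$
Proposition 2 transfers the case $p=2$ to $e$. If $\dim H=\infty$, embed $\mathbb R^d$ in $H$ and let $d\to\infty$. ∎

*Proof of Theorem 2.* (a) Let $G$ be standard Gaussian on the span of orthonormal vectors $e_1,e_2$, and let $P_0$ be its law. Let $O$ be independent of $G$ and centred Gaussian, with covariance $d^{-3/4}I$ on a $d$-dimensional subspace orthogonal to $e_1,e_2$. Let $P$ be the mixture of the two laws with weights $1-\varepsilon$ and $\varepsilon$. It is regular for $d\ge2$, and as $d\to\infty$,
$$\delta_d:=E\|O\|^{-1}\le\sqrt\pi\,d^{-1/8}\to0,\qquad\|\Sigma\|_p\to2^{1/p}(1-\varepsilon).$$

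Normalize $h=h_P$ so that $\sup\|h\|=1$. This changes neither $e_p$ nor $\Gamma$. A superscript $(1)$ denotes the coordinate along $e_1$. The reflection of this coordinate preserves $P$, so it commutes with $A$, and $Ae_1=a_1e_1$ for some number $a_1$. Because the rule tolerates $\varepsilon$, $|a_1|$ is bounded away from $0$ as $d\to\infty$.

We compute $a_1$ as the derivative of $\theta\mapsto E\,h^{(1)}(D+\theta e_1)$ at $0$. There are three kinds of pairs, and we use $|h^{(1)}(z)|\le|z^{(1)}|/\|z\|$.

- For two bulk points, differentiating the Gaussian density gives $y:=E[G^{(1)}h^{(1)}(G-\tilde G)]$.
- For a mixed pair, it gives $y':=E[G^{(1)}h^{(1)}(G-O)]$, and $|y'|\le\delta_d$.
- For two contaminating points, the derivative is at most $E\|O-\tilde O\|^{-1}\le\delta_d$ in absolute value.

Thus $a_1=(1-\varepsilon)^2y+O(\delta_d)$. On the other hand, $O^{(1)}=0$, so
$$E[X^{(1)}R^{(1)}(X)]=(1-\varepsilon)^2y+\varepsilon(1-\varepsilon)y'=a_1+O(\delta_d).$$
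Since $E(X^{(1)})^2=1-\varepsilon$, the Cauchy–Schwarz inequality yields
$$\langle Be_1,e_1\rangle\ge(1+o(1))\,\frac{a_1^2}{1-\varepsilon}.$$
By symmetry the same holds for $e_2$, so $\|B\|_p\ge2^{1/p}(1+o(1))\,a_1^2/(1-\varepsilon)$. We conclude that $e_p(P,e_1)\le(1+o(1))(1-\varepsilon)^2$.

(b) We have
$$w_T(r)=\frac1T\int_0^Tw_0(re^{-t})\,dt,\qquad w_0(r)=\int_0^\infty e^{-y}e^{-yr}\,dy .$$
The kernel $e^{-y\|x-x'\|}$ is positive definite on $H$ (Schoenberg, 1938). Hence, for both weights, $k(x,x')=w(\|x-x'\|/c)$ is positive definite with $k(x,x)=1$. The Cauchy–Schwarz inequality in its reproducing kernel Hilbert space gives
$$E\,k(x,\tilde X)\le\big(E\,k(X,\tilde X)\big)^{1/2}=\sqrt\gamma\qquad\text{for all } x.$$
By Lemma 4, $B\le\gamma\Sigma$.

The eigenvalues of $J(z)$ are $w(r)$ and $w(r)+rw'(r)$, where $r=\|z\|/c$. For $w_T$ we have
$$0\le-rw_T'(r)=\frac1T\Big(\frac r{1+r}-\frac r{e^T+r}\Big)\le\frac1T .$$
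So $A\ge(\gamma-1/T)I$ and $e_p\ge(\gamma-1/T)^2/\gamma\ge\gamma-2/T$. For $w_0$ we have $w_0+rw_0'=w_0^2$. So $A\ge\gamma^2I$ by Jensen's inequality, and $e_p\ge\gamma^3$.

In both cases, $\Gamma(h_P,P)$ is at most $c(P)$ times a constant that depends only on $w$ and $\gamma$. If $P=(1-\varepsilon)P_0+\varepsilon Q$, then (2) implies
$$E_{P_0}\,w(\|D\|/c(P))\le\gamma/(1-\varepsilon)^2<1 .$$
This bounds $c(P)$ uniformly in $Q$, so the rule tolerates $\varepsilon$.

(c) Put $s_0=\log c$ and $\hat s=\log\hat c$. Let
$$F(s)=E\,w(e^{-s}\|D\|),\qquad F_n(s)=\binom n2^{-1}\sum_{i<j}w(e^{-s}\|Y_i-Y_j\|).$$
We first show $E(F_n(s)-F(s))^2=O(1/n)$, uniformly for $s$ near $s_0$. Since $w$ is Lipschitz, replacing $Y$ by $X$ changes $F_n$ by $O(n^{-1/2})$. Four observations whose indices have minimal gap $l\ge1$ have a joint law within $3\beta_l$ of $P^{\otimes4}$ in total variation. For each $l\ge0$ there are $O(n^3)$ such quadruples. Expanding the square and using $\sum\beta_l<\infty$ gives the bound.

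Now $F_n$ is nondecreasing and $F'(s_0)>0$. Evaluating at $s_0\pm K/\sqrt n$ for large $K$ shows that $\hat s-s_0=O_P(n^{-1/2})$.

Let $h_s(z)=w(e^{-s}\|z\|)z$. For our weights, $\partial_sh_s$ is again a radial kernel, and $\partial_s^2h_s$ is bounded uniformly for $s$ near $s_0$. By Taylor's formula and Proposition 1, uniformly in $k$,
$$U_{n,k}[h_{\hat s}]-U_{n,k}[h_{s_0}]=(\hat s-s_0)\,U_{n,k}[\partial_sh_{s_0}]+O_P\big(n^2(\hat s-s_0)^2\big)=O_P(n).$$
The same argument applies to $U^\star_{n,k}$, because $\sum_i|\xi_i|=O_P(n)$. So estimating $c$ changes $T_n$ and $T_n^\star$ by $o_P(1)$.

The final assertion follows on letting $\gamma\uparrow(1-\varepsilon)^2$ and $T\to\infty$, and using Proposition 2. ∎

*Proof of Theorem 3.* By (5), $A$ is invertible. We may assume $\mu=0$. Let $\Psi_n(v)$ be $\sqrt n$ times the average of $\operatorname{sgn}(X_j-X_i-v/\sqrt n)$ over $i\le k^\star<j$. The process convergence quoted in the proof of Proposition 1, taken at $t=\tau$, gives $\Psi_n(0)\xrightarrow{\mathcal D}N(0,B/(\tau(1-\tau)))$.

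For each $K$, the remainder
$$\sup_{\|v\|\le K}\big\|\sqrt n\big(\operatorname{sgn}(D-v/\sqrt n)-\operatorname{sgn}D\big)+J(D)v\big\|$$
tends to $0$ almost surely and is dominated by $CK/\|D\|$. The average of the $J(X_j-X_i)$ converges to $A$ in operator norm. This is the law of large numbers for two-sample $U$-statistics, applied to the scalar part and to the Hilbert–Schmidt part of $J$. Hence
$$\sup_{\|v\|\le K}\|\Psi_n(v)-\Psi_n(0)+Av\|\to0\quad\text{in probability.}$$
Put $v_n=A^{-1}\Psi_n(0)$. On the sphere $\|v-v_n\|=\delta$ we get $\langle-\Psi_n(v),v-v_n\rangle\ge a\delta^2-o_P(1)$, uniformly in $v$. Since $-\Psi_n$ is a subgradient of the rescaled convex objective, all minimizers lie inside this sphere with probability tending to one. So $\sqrt n\hat\mu=v_n+o_P(1)$, which is the first claim.

For the inequality, assume $\operatorname{tr}\Sigma=1$. Let $F_g$ be the distribution function of $g(X)$ and put $r_g(x)=2F_g(g(x))-1$, so that $E\,r_g(X)^2=1/3$. From $\langle\operatorname{sgn}z,v\rangle=\sqrt{\pi/2}\,E_g[g(v)\operatorname{sgn}g(z)]$ we obtain
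$$\langle R(x),v\rangle=\sqrt{\pi/2}\;E_g[g(v)\,r_g(x)].$$
The Cauchy–Schwarz inequality and (6) give
$$\langle R(x),v\rangle^2\le\frac{\sqrt{2\pi}}4\,\langle Av,v\rangle\,E_g\big[r_g(x)^2/I_g\big].$$
The inequality of Hodges and Lehmann (1956) states that $I_g\ge\kappa_0/\sigma_g$, where $12\kappa_0^2=108/125$. Taking $v=A^{-1}R(x)$ and integrating over $x$, we get
$$E\langle R(X),A^{-1}R(X)\rangle\le\frac{\sqrt{2\pi}}{12\kappa_0}\,E_g\sigma_g .$$
By sign symmetry, $E_g[g(u)^2/\sigma_g]=\sum_j\langle u,e_j\rangle^2E_g[\zeta_j^2/\sigma_g]$. So (6) also gives
$$a\ge\sqrt{2\pi}\,\kappa_0\inf_jE_g[\zeta_j^2/\sigma_g].$$
Combining the two bounds,
$$\operatorname{tr}V=E\|A^{-1}R(X)\|^2\le\frac{E\langle R(X),A^{-1}R(X)\rangle}a\le\frac{125}{108}\,\sup_j\frac{E_g\sigma_g}{E_g[\zeta_j^2/\sigma_g]} .$$
Given $\zeta_j$, the conditional mean of $\sigma_g^2$ is $\lambda_j\zeta_j^2+1-\lambda_j$. Jensen's inequality in the numerator and in the denominator bounds the $j$-th ratio by $\varrho(\lambda_j)$. Lemma 6 completes the proof. ∎

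*Proof of Proposition 3.* Assume $\operatorname{tr}\Sigma=1$, and let $K=E[\operatorname{sgn}D\otimes\operatorname{sgn}D]$. The terms of Hoeffding's decomposition of $\operatorname{sgn}D$ are uncorrelated, so $2B\le K$. Since $\operatorname{sgn}D$ has the law of $\operatorname{sgn}G$, the eigenvalues of $K$ are
$$\kappa_j=E\frac{\lambda_j\zeta_j^2}{\sum_i\lambda_i\zeta_i^2}=\int_0^\infty\frac{\lambda_j}{1+2t\lambda_j}\prod_i(1+2t\lambda_i)^{-1/2}\,dt .$$
Thus $\kappa_j$ increases and $\kappa_j/\lambda_j$ decreases with $\lambda_j$, as observed in finite dimension by Dürre et al. (2016). Both sequences sum to $1$, so $(\lambda_j)$ majorizes $(\kappa_j)$ and $\|K\|_p\le\|\Sigma\|_p$. This proves the first claim.

The operator $mI-A$ is of trace class. Moreover, $2m^2\operatorname{tr}\Sigma=m^2E\|D\|^2>1$ by Jensen's inequality, because $\|D\|$ is not constant. Hence $2\|Au\|^2\operatorname{tr}\Sigma>1$ whenever $u$ is orthogonal to sufficiently many leading eigenvectors of $mI-A$. ∎
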